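\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\scrG}{\mathcal{G}}
\newcommand{\scrD}{\mathcal{D}}
\newcommand{\scrL}{\mathcal{L}}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\SL}{SL}
\newcommand{\sm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A converse theorem with a single test function and a characterisation of harmonic lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a converse theorem for weakly holomorphic modular forms of any level and any integral or half-integral weight, in which each twisted functional equation is replaced by one numerical identity. The identity is the functional equation for one non-negative test function, chosen arbitrarily and the same for all twists. No Euler product is assumed. We also determine all solutions when the test function is a point mass. As an application, twisted summation formulas with a single test function characterise the holomorphic parts of the harmonic lifts of a cusp form.
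\end{abstract}

\maketitle

\section{Introduction}

A converse theorem recognises a modular form from functional equations of its $L$-series. Diamantis, Lee, Raji and Rolen \cite{DLRR} obtained such a theorem for harmonic Maass forms by treating the $L$-series as a functional on test functions. For $f(z)=\sum a(n)q^n$, where $q=e^{2\pi iz}$, this functional is
\[
L_f(\ph)=\sum_n a(n)(\scrL\ph)(2\pi n)=\int_0^\infty f(it)\ph(t)\,dt,
\]
with $\scrL$ the Laplace transform. A functional equation then becomes a family of summation formulas, one for each $\ph$.

This point of view raises the question of how many test functions are needed. It is noted in \cite[Remark 5.2]{DLRR} that one can restrict to a family $t^{s-1}\ph(t)$, $s\in\C$. Each twist then still contributes an identity between analytic functions of $s$, as it does in the theorems of Hecke and Weil. We show that one test function is enough, so that each twist contributes only an equality of two numbers.

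We first describe the results for $\SL_2(\Z)$. Let $\Delta$ be the discriminant function. Let $\scrG$ be the ring of series $f=\sum_{n\ge -n_0}a(n)q^n$ such that $\Delta^mf$ has polynomially bounded coefficients for some $m\ge0$. It contains all series with polynomially bounded coefficients, all weakly holomorphic modular forms and all holomorphic parts of harmonic Maass forms. For coprime integers $u$ and $D\ge1$, let $u'$ satisfy $uu'\equiv-1\bmod D$.

\begin{theorem}\label{thm:level1}
Let $k\in2\Z$ and $f\in\scrG$. Fix a continuous, non-negative, non-zero function $\ph$ with compact support in $\R_+=(0,\infty)$. Suppose that
\begin{equation}\label{e:level1}
\int_0^\infty f\Big(\frac{u+it}{D}\Big)\ph(t)\,dt=i^k\int_0^\infty f\Big(\frac{u'+i/t}{D}\Big)t^{-k}\ph(t)\,dt
\end{equation}
for all coprime $u$ and $D\ge1$. Then $f$ differs by a constant from a weakly holomorphic modular form of weight $k$ for $\SL_2(\Z)$.
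\end{theorem}

With $\check\ph(t)=t^{k-2}\ph(1/t)$, the hypothesis reads
\[
\sum_n a(n)e^{2\pi inu/D}(\scrL\ph)(2\pi n/D)=i^k\sum_n a(n)e^{2\pi inu'/D}(\scrL\check\ph)(2\pi n/D).
\]
This is the Voronoi summation formula for one fixed weight function. It is equivalent to one linear identity for each Dirichlet character.

The test function can even be shrunk to a point. The identities then no longer determine the weight, but this is the only thing that is lost.

\begin{theorem}\label{thm:point}
A series $f\in\scrG$ satisfies
\[
f\Big(\frac{u+i}{D}\Big)=f\Big(\frac{u'+i}{D}\Big)
\]
for all coprime $u$ and $D\ge1$ if and only if $f\in\C[E_4,\Delta,\Delta^{-1}]$, where $E_4$ is the Eisenstein series of weight $4$.
\end{theorem}

Both statements are cases of Theorem~\ref{thm:main}, which covers all levels, characters and weights in $\frac12\Z$.

Our application concerns harmonic lifts. In \cite[Theorem 5.6]{DLRR}, the holomorphic part of a lift of a cusp form $\vartheta$ is shown to satisfy a summation formula whose other side depends only on $\vartheta$. We prove that the twists of such a formula, for any one $\ph$ as above, characterise the holomorphic parts. Let $\vartheta^*$ be the non-holomorphic Eichler integral of $\vartheta$, defined in \eqref{e:star}. The level one case of Theorem~\ref{thm:SF} is the following.

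\begin{theorem}\label{thm:SF1}
Let $\vartheta$ be a cusp form of even weight $2-k$ for $\SL_2(\Z)$, and let $f$ and $\ph$ be as in the first two sentences of Theorem~\ref{thm:level1}. If \eqref{e:level1} holds for all $u$ and $D$ with $f+\vartheta^*$ in place of $f$, then $f$ differs by a constant from the holomorphic part of a harmonic Maass form of weight $k$ with shadow $\vartheta$.
\end{theorem}

\section{Context and previous work}\label{s:context}

Weil's theorem \cite{We} assumes complete functional equations for twists by primitive characters. Most of its refinements reduce the number of twists. Razar \cite{Ra} showed that finitely many suffice, and Steiner \cite{St} showed that their number must grow with the level. In the presence of an Euler product one prime modulus is enough \cite{DPZ}, and the root numbers need not be prescribed \cite{Bo}. It is conjectured that an Euler product removes the need for twists altogether. We refer to \cite{CF,BBB} for this problem, to \cite{BLZ} for a recent finiteness theorem, and to \cite{LZ} for a theorem with only unramified twists over number fields with infinitely many units. For forms of exponential growth there is no Euler product to use. The test function method of \cite{DLRR} has been extended to vector-valued forms in \cite{LR}, and further summation formulas are given in \cite{BDGRT,DP}.

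In all of these converse theorems, the first step is to invert an integral transform and so obtain an exact transformation law. That step is not available here. The hypothesis attached to any finite set of twists consists of finitely many linear conditions, and it does not imply the transformation law for any matrix that moves $\infty$. The information has to come from large moduli. In this respect the closest earlier argument is Venkatesh's proof of Weil's theorem, as extended in \cite{BFL}. That proof sums Voronoi formulas over large moduli, but it uses them for an infinite family of test functions. We know of no earlier converse theorem with finitely many test functions.

A count of equations, similar to the one in \cite[\S1]{BLZ}, suggests why one test function can be enough. For polynomially bounded coefficients, the moduli $D\le Q$ give about $Q^2$ equations which essentially involve only $Q^{1+\epsilon}$ unknowns.

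To use this redundancy, we index the transforms of $f$ by primitive lattice vectors $v$, and those of the dual series by vectors $w$. The hypothesis says that two functions of $(v,w)$ agree on a lattice. One of them is smooth in $w$ and the other is smooth in $v$. From this we deduce that the transforms of $f$ depend smoothly on $v$. This step is a discrete analogue of Hartogs' theorem. The underlying principle, that separately polynomial functions on a grid are jointly polynomial, is familiar from low-degree testing \cite{PS}. A subharmonicity argument then turns smoothness into an asymptotic expansion, whose terms turn out to be modular forms.

Our theorem does not contain those of \cite{We} or \cite{DLRR}, and it does not address the twistless conjecture. We need all large moduli coprime to the level and, as in \cite[Theorem 5.1]{DLRR}, we use imprimitive characters. Also, $\scrG$ is smaller than the class of series with $a(n)=O(e^{C\sqrt n})$ considered in \cite{DLRR}. We show in \S\ref{s:examples} that Theorem~\ref{thm:main} is false in that larger class.

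\section{Modular forms and harmonic Maass forms}\label{s:prel}

Fix $k\in\frac12\Z$, a level $N$ and a Dirichlet character $\psi$ modulo $N$. If $k\in\Z$ we assume $\psi(-1)=(-1)^k$. Otherwise we assume $4\mid N$ and $\psi(-1)=1$. Put $\Gamma=\Gamma_0(N)$. For $\gamma=\sm a&b\\c&d\esm$ put $J(\gamma,z)=cz+d$, and for $\gamma\in\Gamma$ put
\[
\nu(\gamma)=\psi(d)\quad(k\in\Z),\qquad \nu(\gamma)=\psi(d)\Big(\frac cd\Big)\epsilon_d^{-2k}\quad(k\notin\Z).
\]
Here $\epsilon_d$ is $1$ or $i$ according as $d\equiv1$ or $3\bmod4$, and powers are taken on the principal branch, as in \cite{Sh}. For $\kappa\in k+\Z$ define
\[
(F|_\kappa\gamma)(z)=\nu(\gamma)^{-1}J(\gamma,z)^{-\kappa}F(\gamma z),\qquad
(F|_\kappa W_N)(z)=(-i\sqrt Nz)^{-\kappa}F\Big(\frac{-1}{Nz}\Big).
\]
The first formula is a right action of $\Gamma$, in which $-I$ acts by $(-1)^{\kappa-k}$. The second is an involution.

Let $M^!_\kappa$ be the space of holomorphic functions $F$ on the upper half-plane $\HH$ that are invariant under $|_\kappa\Gamma$ and for which some $\Delta^nF$ is holomorphic at all cusps. For $\kappa\in k+2\Z$ this is the usual space of weakly holomorphic forms of level $N$ and character $\psi$. For the other $\kappa$ it is zero. The operator $W_N$ carries it to a space of the same kind, with another character.

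Let $H_k$ be the space of harmonic Maass forms of weight $k$, level $N$ and character $\psi$, in the sense of \cite[Definition 3.1]{DLRR}. We use the theorem of Bruinier and Funke that the shadow operator $\xi_kF=2iy^k\overline{\partial F/\partial\bar z}$ maps $H_k$ onto the space of cusp forms $S_{2-k}(N,\bar\psi)$ (\cite[Theorem 3.7]{BF}; see also \cite[Chapter 5]{BFOR}). For a cusp form $\vartheta=\sum_{n\ge1}c(n)q^n$ of weight $2-k$ put
\begin{equation}\label{e:star}
\vartheta^*(z)=-\sum_{n\ge1}(4\pi n)^{k-1}\overline{c(n)}\,\Gamma(1-k,4\pi ny)\,q^{-n},\qquad z=x+iy.
\end{equation}
If $F\in H_k$ has shadow $\vartheta$, then $F-\vartheta^*$ is the holomorphic part of $F$, and $F|_kW_N$ has shadow $-\vartheta|_{2-k}W_N$.

For $z\in\HH$ and a column vector $v=(v_1,v_2)\in\R^2$ we write
\[
\zeta=\zeta(v,z)=v_1-v_2z,\qquad |v|_z=\frac{|\zeta|}{\sqrt y},\qquad \|z\|=\frac{1+|z|^2}{y},\qquad Y(z)=\max_{\gamma\in\SL_2(\Z)}\Im\gamma z.
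\]
If $\alpha\in\SL_2(\R)$ and $\alpha i=z$, then $\|z\|$ is the square of the Euclidean norm $\|\alpha\|$, and $|v|_z=|\alpha^{-1}v|$. It follows that
\begin{equation}\label{e:norms}
|\gamma v|_{\gamma z}=|v|_z\quad(\gamma\in\SL_2(\R)),\qquad \|z\|^{-1/2}|v|\le|v|_z\le\|z\|^{1/2}|v|,\qquad Y(z)\le\|z\|.
\end{equation}

We have $y^6|\Delta(z)|\asymp Y(z)^6e^{-2\pi Y(z)}$. Hence a holomorphic function $f$ of period $1$ lies in $\scrG$ if and only if
\begin{equation}\label{e:G}
|f(z)|\ll(y^A+y^{-A})e^{AY(z)}
\end{equation}
for some $A$. Thus $M^!_\kappa\subset\scrG$. Elements of $H_k$ and the functions $\vartheta^*$ also satisfy \eqref{e:G}, so holomorphic parts lie in $\scrG$.

\section{$L$-series and their functional equations}\label{s:L}

From now on $\mu$ is a fixed probability measure with compact support in $\R_+$. This includes both test functions, $d\mu=\ph(t)\,dt$, and point masses. Define the dual measure $\check\mu$ by
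\[
\int h\,d\check\mu=\int h\Big(\frac1{Nt}\Big)(\sqrt Nt)^{-k}\,d\mu(t).
\]
Let $f$ be a continuous function of period $1$ on $\HH$, and let $\chi$ be a Dirichlet character modulo $D$, not necessarily primitive. Following \cite[\S4]{DLRR}, we put
\[
f_\chi(z)=\sum_{u\bmod D}\overline{\chi(u)}f\Big(\frac{z+u}{D}\Big),\qquad L_{f_\chi}(\mu)=\int f_\chi(it)\,d\mu(t).
\]
For $(D,N)=1$, the functional equation of a pair $(f,g)$, tested against $\mu$, is
\begin{equation}\label{e:FE}
L_{f_\chi}(\mu)=\varepsilon(\chi)L_{g_{\chi^*}}(\check\mu).
\end{equation}
Here
\[
\begin{array}{lll}
\chi^*=\bar\chi,&\varepsilon(\chi)=\chi(-N)\psi(D)&\text{if }k\in\Z,\\[3pt]
\chi^*=\bar\chi\big(\frac{\cdot}{D}\big),&\varepsilon(\chi)=\chi(-N)\psi(D)\big(\frac ND\big)\epsilon_D^{-2k}&\text{if }k\notin\Z.
\end{array}
\]
For $d\mu=\ph(t)\,dt$ this is the functional equation of \cite[Theorem 4.5]{DLRR}, except that for $k\in\Z$ a factor $i^k$ has been absorbed into $W_N$.

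We now rewrite \eqref{e:FE} in terms of lattice vectors. Let $e_1,e_2$ be the standard basis of $\R^2$ and put
\[
V_1=\Gamma e_1=\{v\in\Z^2\text{ primitive}:N\mid v_2\},\qquad
V_2=\Gamma e_2=\{w\in\Z^2\text{ primitive}:(w_2,N)=1\}.
\]
The stabilisers of $e_1$ and $e_2$ are generated by $\sm1&1\\0&1\esm$ and $\sm1&0\\N&1\esm$. These matrices fix $f$ and $g|_kW_N$ respectively. We may therefore define
\[
F_{\gamma e_1}=f|_k\gamma^{-1},\qquad G_{\gamma e_2}=(g|_kW_N)|_k\gamma^{-1}\qquad(\gamma\in\Gamma).
\]
These families are equivariant: $F_{\gamma v}|_k\gamma=F_v$ and $G_{\gamma w}|_k\gamma=G_w$.

For real vectors $v,w$ with $\det(v,w)>0$ and a continuous function $h$ on $\HH$, put
\[
\ell_{v,w}(h)=\int h\Big(\frac{w_1+itv_1}{w_2+itv_2}\Big)(w_2+itv_2)^{-k}\,d\mu(t).
\]

\begin{lemma}\label{lem:lattice}
Equation \eqref{e:FE} holds for all $D$ coprime to $N$ and all $\chi$ modulo $D$ if and only if
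\begin{equation}\label{e:lattice}
\ell_{v,w}(F_v)=\ell_{v,w}(G_w)\qquad\text{for all }v\in V_1,\ w\in V_2\text{ with }\det(v,w)>0.
\end{equation}
In particular, it holds if $f$ is invariant under $|_k\Gamma$ and $g=f|_kW_N$.
\end{lemma}

\begin{proof}
The numbers $\ell_{\gamma v,\gamma w}(h)$ and $\ell_{v,w}(h|_k\gamma)$ differ by a non-zero factor independent of $h$. So it suffices to consider \eqref{e:lattice} for $v=e_1$ and $w=(u,D)$, where $D\ge1$ and $(D,Nu)=1$.

Choose $\gamma=\sm *&u\\Nc&D\esm\in\Gamma$, so that $Ncu\equiv-1\bmod D$. Define $z$ by $\gamma z=(u+it)/D$. Then $J(\gamma,z)=-iz/t$ and $-1/(Nz)=(c+i/(Nt))/D$. Since $G_w(\gamma z)=\nu(\gamma)J(\gamma,z)^k(g|_kW_N)(z)$, equation \eqref{e:lattice} becomes
\begin{equation}\label{e:additive}
\int f\Big(\frac{u+it}{D}\Big)d\mu(t)=\nu(\gamma)\int g\Big(\frac{c+it}{D}\Big)d\check\mu(t).
\end{equation}
Multiplying by $\overline{\chi(u)}=\chi(-Nc)$ and summing over $u$ gives \eqref{e:FE}. Orthogonality of characters gives the converse. Under the last assumption of the lemma, $F_v=G_w=f$ for all $v$ and $w$.
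\end{proof}

If $f,g\in\scrG$, then there is an $A>0$ such that
\begin{equation}\label{e:growth}
y^{k/2}|F_v(z)|\ll|v|_z^Ae^{AY(z)},\qquad y^{k/2}|G_w(z)|\ll|w|_z^Ae^{AY(z)}
\end{equation}
whenever $|v|_z,|w|_z\ge1$. Indeed, for $v=\gamma e_1$ the first quantity is $(\Im\tau)^{k/2}|f(\tau)|$, where $\tau=\gamma^{-1}z$ has $\Im\tau=|v|_z^{-2}$ and $Y(\tau)=Y(z)$. For $w=\gamma e_2$ the second is $(\Im\tau)^{k/2}|g(\tau)|$, where $\tau=-1/(N\gamma^{-1}z)$ has $\Im\tau=N^{-1}|w|_z^{-2}$ and $Y(\tau)\le NY(z)$. In both cases \eqref{e:G} applies.

\section{The converse theorem}\label{s:CT}

\begin{theorem}\label{thm:main}
Let $\mu$ be a probability measure with compact support in $\R_+$, and let $f,g\in\scrG$. Suppose that \eqref{e:FE} holds for every $D$ coprime to $N$ and every character $\chi$ modulo $D$.
\begin{enumerate}
\item[(i)] If $\mu$ is not a point mass, then there are $f_0\in M^!_k$ and constants $c,c'$ such that
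\[
f=f_0+c,\qquad g=f_0|_kW_N+c'.
\]
The constants vanish unless $k\in2\Z$ and $\psi$ is principal.
\item[(ii)] If $\mu$ is the point mass at $t_0$, then there are $f_\sigma\in M^!_{k+\sigma}$, for $\sigma$ in a finite subset of $2\Z$, such that
\[
f=\sum_\sigma f_\sigma,\qquad g=\sum_\sigma(\sqrt Nt_0)^{-\sigma}f_\sigma|_{k+\sigma}W_N.
\]
Conversely, every such pair satisfies \eqref{e:FE}.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:level1} is part (i) with $N=1$ and $g=i^kf$, in the form \eqref{e:additive}. For Theorem~\ref{thm:point}, take $N=1$, $k=0$, $t_0=1$ and $g=f$ in part (ii). The solutions are then the finite sums $\sum f_\sigma$ with $i^\sigma f_\sigma=f_\sigma$. These are the sums of forms of weights divisible by $4$, and they make up $\C[E_4,\Delta,\Delta^{-1}]$.

The proof occupies \S\ref{s:lemmas}--\S\ref{s:end}. Throughout, $f$ and $g$ satisfy the hypotheses of the theorem.

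\subsection{Three analytic lemmas}\label{s:lemmas}

The first lemma provides interpolation from the points of $V_1$ or $V_2$. The construction is the method of moving least squares (see \cite[Chapter 4]{Wen}).

\begin{lemma}\label{lem:interp}
Let $V$ be $V_1$ or $V_2$, let $0<\rho<1$ and let $m\ge1$. There are smooth functions $p_u(v)$, indexed by $u\in V$ and defined for all sufficiently large $v\in\R^2$, with the following properties, where $L=|v|^\rho$.
\begin{enumerate}
\item[(a)] $p_u(v)$ and all its derivatives vanish unless $|u-v|<L$.
\item[(b)] $\sum_up_u(v)P(u)=P(v)$ for every polynomial $P$ of degree less than $m$.
\item[(c)] $\sum_u|\nabla^jp_u(v)|\ll_jL^{-j}$ for every $j\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that the disc $|u-v|\le L/2$ contains $\gg L^2$ points of $V_1$. The case of $V_2$ follows by exchanging the coordinates. The disc contains an $n\times n$ grid of points with $u_1\equiv1$ and $u_2\equiv0\bmod N$, where $n\asymp L$. A prime $p\le n$ divides both coordinates of at most $(n/p+1)^2$ of these points. A non-zero $u_1$ has $O(\log|v|)$ prime factors, and each factor exceeding $n$ divides at most one $u_2$. Since $\sum_pp^{-2}<1/2$, at least half of the points are primitive when $|v|$ is large.

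Let $\eta\ge0$ be smooth, compactly supported in $|x|<1$, and equal to $1$ on $|x|\le1/2$. Let $\mathbf e(x)$ be the column of monomials of degree less than $m$. With $x_u=(u-v)/L$, put
\[
Q(v)=L^{-2}\sum_{u\in V}\eta(x_u)\mathbf e(x_u)\mathbf e(x_u)^T,\qquad
p_u(v)=L^{-2}\eta(x_u)\mathbf e(x_u)^TQ(v)^{-1}\mathbf e(0).
\]
The least eigenvalue of $Q(v)$ is bounded below for large $|v|$. Otherwise, passing to a limit, we would find a polynomial $P\ne0$ such that for each $\epsilon>0$ there are arbitrarily large $v$ with $|P(x_u)|\le\epsilon$ at $\gg L^2$ points $x_u$ of the unit disc, with an implied constant independent of $\epsilon$. These points lie in a translate of $L^{-1}\Z^2$. This is impossible, because the area of $\{|x|\le2:|P(x)|\le2\epsilon\}$ tends to $0$ with $\epsilon$.

Now (a) is clear, and (b) follows from $\sum_up_u(v)\mathbf e(x_u)=\mathbf e(0)$. Finally, (c) follows from the bound $\nabla^jx_u\ll L^{-j}$, valid for $|x_u|\le1$.
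\end{proof}

In particular, for each non-zero $x\in\R^2$ there are $v_R\in V$ with $v_R/R\to x$ as $R\to\infty$. We shall use the following consequence, which is proved by considering the highest degree.
\begin{equation}\label{e:unique}
\parbox{0.85\textwidth}{If a finite sum of continuous homogeneous functions on $\R^2\setminus\{0\}$, of distinct degrees greater than $-E$, is $O(|v|^{-E})$ on $V$, then each summand is zero.}
\end{equation}

The second lemma is the two-constants theorem; see \cite[\S4.5]{Kl}. It follows from the one-variable theorem, applied in each variable, and the three-balls inequality.

\begin{lemma}\label{lem:two}
Let $\Omega\subset\C^2$ be a domain, let $\Omega_0\subset\Omega\cap\R^2$ be a real disc, and let $P\in\Omega$. There is a $\theta\in(0,1)$ such that every bounded holomorphic function $S$ on $\Omega$ satisfies
\[
|S(P)|\le\big(\sup_\Omega|S|\big)^{1-\theta}\big(\sup_{\Omega_0}|S|\big)^\theta.
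\]
\end{lemma}

\begin{lemma}\label{lem:dbar}
Let $j\ge1$, and let $E>0$ be a non-integer. Let $h(\zeta)$ be smooth for large $\zeta\in\C$. Suppose that $h,\bar\partial h,\dots,\bar\partial^{j-1}h$ have polynomial growth and that $\bar\partial^jh=O(|\zeta|^{-j-E})$. Then
\[
h(\zeta)=\sum_{a\in\Z}\ \sum_{0\le l<j}c_{a,l}\zeta^a\bar\zeta^l+O(|\zeta|^{-E}),
\]
where the sum is finite. The coefficients and the error are bounded in terms of the constants in the hypotheses.
\end{lemma}

\begin{proof}
After multiplying by a cut-off function, we may assume that $h$ is smooth on $\C$ and vanishes near $0$. For $j=1$ put $p=\lfloor E\rfloor$ and
\[
h_1(\zeta)=\frac{1}{\pi\zeta^p}\int_\C\frac{\xi^p\,\bar\partial h(\xi)}{\zeta-\xi}\,dA(\xi).
\]
The numerator is $O(|\xi|^{-1-(E-p)})$ and $0<E-p<1$. By scaling, $h_1=O(|\zeta|^{-E})$. The function $h-h_1$ is holomorphic for $\zeta\ne0$ and has polynomial growth, so its Laurent expansion gives the result.

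For $j>1$, apply the case $(j-1,E+1)$ to $\bar\partial h$. For each resulting term $c\,\zeta^a\bar\zeta^l$, subtract $c\,\zeta^a\bar\zeta^{l+1}/(l+1)$ from $h$. Then apply the case $j=1$.
\end{proof}

\subsection{Smooth dependence on the cusp}\label{s:smooth}

Let $v_0\in\R^2$. A \emph{stencil of order $m$ at $v_0$} on $V$ is a function $\beta\colon V\to\C$ supported in $|u-v_0|\le|v_0|^{4/5}$ such that $\sum_u\beta_uP(u)=0$ for all polynomials $P$ of degree less than $m$. We write $\|\beta\|=\sum_u|\beta_u|$.

\begin{proposition}\label{prop:smooth}
For all $B,M>0$ there is an $m$ with the following property. If $R=|v_0|$ is large, $\beta$ is a stencil of order $m$ at $v_0$ on $V_1$, and $\|z\|\le M\log R$, then
\[
\sum_u\beta_uF_u(z)\ll R^{-B}\|\beta\|.
\]
The same holds for the family $G$ on $V_2$.
\end{proposition}

\begin{proof}
Assume $\|\beta\|=1$. Implied constants may depend on $m$ and $M$, but the exponents $A'$ and $\theta$ below do not depend on $m$.

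\emph{Step 1: normalisation.} Choose $\alpha\in\SL_2(\R)$ with $\alpha i=z$ and $\alpha^{-1}v_0=R'e_1$, where $R'=|v_0|_z$. Put $\Lambda=R'\alpha$. By \eqref{e:norms} we have $|\Lambda x|=R^{1+o(1)}|x|$ for all $x$. Hence, for $u$ in the support of $\beta$,
\[
x_u:=\Lambda^{-1}u=e_1+O(R^{-1/6}).
\]
On $\mathcal C=\{\omega\in\C^2:\Re\omega_2>0,\ \omega_1/\omega_2\in\HH\}$ define
\[
\tilde h(\omega)=h\big(\alpha(\omega_1/\omega_2)\big)\,J(\alpha,\omega_1/\omega_2)^{-k}\,\omega_2^{-k}.
\]
This function is holomorphic when $h$ is, and it is homogeneous of degree $-k$ under positive scalars.

Let $\Omega$ be the $\delta$-neighbourhood in $\C^2$ of the segment $\{(i(1-s),s):0\le s\le1\}$. Fix $\delta>0$ small, depending only on $\mu$, so that the points
\[
x'+itx\qquad\text{and}\qquad(\tau,1)+istx
\]
stay in a compact subset of $\mathcal C$ whenever $|x-e_1|<\delta$, $|x'-e_2|<\delta$, $(\tau,s)\in\Omega$ and $t\in\operatorname{supp}\mu$. For such real $x,x'$ we have
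\begin{equation}\label{e:elltilde}
\ell_{\Lambda x,\Lambda x'}(h)=\pm R'^{-k}\int\tilde h(x'+itx)\,d\mu(t),
\end{equation}
with a sign independent of $h$.

When $\omega$ lies in a compact subset of $\mathcal C$, the point $\alpha(\omega_1/\omega_2)$ is at bounded hyperbolic distance from $z$, so $Y\ll M\log R$ there. Let $\Lambda^{-1}u$ and $\Lambda^{-1}w$ be within $\delta$ of $e_1$ and $e_2$ respectively. By \eqref{e:growth} and Cauchy's estimates, $\tilde F_u$, $\tilde G_w$ and their derivatives of order at most $m$ are then $O(R^{A'})$ at all the points above, for some $A'=A'(M)$.

\emph{Step 2: real points.} For real $x'$ with $|x'-e_2|<\delta$, put
\[
T(x')=\sum_u\beta_u\int\tilde F_u(x'+itx_u)\,d\mu(t).
\]
Suppose first that $x'=\Lambda^{-1}w$ with $w\in V_2$. By \eqref{e:lattice} and \eqref{e:elltilde} we may replace every $\tilde F_u$ by $\tilde G_w$. The integral is then the value at $x_u$ of a single smooth function, which does not depend on $u$. The stencil annihilates its Taylor polynomial of degree $m-1$ at $e_1$. Therefore
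\begin{equation}\label{e:T}
T(x')\ll R^{A'-m/6}.
\end{equation}
Now let $x'$ be any real point with $|x'-e_2|<\delta/2$. Apply Lemma~\ref{lem:interp} to $V_2$ with $\rho=1/2$. Taylor's formula for $T$ at $x'$ gives
\[
T(x')=\sum_{w\in V_2}p_w(\Lambda x')\,T(\Lambda^{-1}w)+O(R^{A'-m/6}).
\]
So \eqref{e:T} holds for these $x'$ as well.

\emph{Step 3: removing the test function.} Consider the holomorphic function
\[
S(\tau,s)=\sum_u\beta_u\int\tilde F_u\big((\tau,1)+istx_u\big)\,d\mu(t),\qquad(\tau,s)\in\Omega.
\]
It is $O(R^{A'})$ on $\Omega$. For real $(\tau,s)$ near $(0,1)$ it equals $s^{-k}T(\tau/s,1/s)$. Lemma~\ref{lem:two} therefore gives $S(i,0)\ll R^{A'-\theta m/6}$. At $s=0$ the integrand does not depend on $t$, and
\[
S(i,0)=J(\alpha,i)^{-k}\sum_u\beta_uF_u(z).
\]
Since $|J(\alpha,i)|=y^{-1/2}=R^{o(1)}$, the assertion for $F$ follows on taking $m$ large.

Finally, we have $-v+(i/t)w=(i/t)(w+itv)$ and $F_{-v}=F_v$. Hence \eqref{e:lattice} remains true when the two families are exchanged, provided that $\mu$ is replaced by a multiple of the image of $t^{-k}d\mu(t)$ under $t\mapsto1/t$. The same proof then applies to $G$.
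\end{proof}

\subsection{An asymptotic expansion}\label{s:expansion}

\begin{proposition}\label{prop:exp}
There are functions
\begin{equation}\label{e:Phisigma}
\Phi_\sigma(v,z)=\sum_{l\ge0}c_{\sigma,l}(z)\,\zeta^{\sigma-l}v_2^l\qquad(\sigma\in\Z,\ v\in\R^2\setminus\{0\},\ z\in\HH),
\end{equation}
vanishing for large $\sigma$, with the following properties. Each sum is finite, the $c_{\sigma,l}$ are holomorphic, and $\Phi_\sigma(\gamma v,\cdot)|_k\gamma=\Phi_\sigma(v,\cdot)$ for $\gamma\in\Gamma$. For every $E>0$,
\begin{equation}\label{e:exp}
F_v(z)=\sum_{\sigma>-E}\Phi_\sigma(v,z)+O(|v|^{-E})\qquad(v\in V_1),
\end{equation}
locally uniformly in $z$. The family $G$ has an expansion of the same kind on $V_2$.
\end{proposition}

\begin{proof}
We use only equivariance, \eqref{e:growth} and Proposition~\ref{prop:smooth}, so it is enough to treat $F$. Choose $n$ so large that, with $\kappa=k+12n$, the functions $H_v=\Delta^nF_v$ satisfy
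\begin{equation}\label{e:H}
y^{\kappa/2}|H_v(z)|\ll|v|_z^Ae^{-Y(z)}\qquad(|v|_z\ge1).
\end{equation}
They are equivariant of weight $\kappa$. Proposition~\ref{prop:smooth} holds for them, because $\Delta(z)\ll y^{-6}$.

Fix a compact set $K\subset\HH$ and a large integer $j$. We shall choose $M$ and $B$ large in terms of $j$, and then $m$ large in terms of $M$ and $B$. Exponents written $O_j(1)$ do not depend on $M$, $B$ or $m$. Let $p_u$ and $p'_u$ be the functions of Lemma~\ref{lem:interp} for $\rho=1/10$ and $\rho=4/5$ respectively. For large real $v$, put
\[
\Theta(v,z)=\sum_up_u(v)H_u(z),\qquad\Theta'(v,z)=\sum_up'_u(v)H_u(z),\qquad R=|v|.
\]
If $v\in V_1$, then $p_u(v)-\mathbf 1_{u=v}$ is a stencil of order $m$ with bounded norm. Hence
\begin{equation}\label{e:ThetaH}
\Theta(v,z)=H_v(z)+O(R^{-B})\qquad(v\in V_1,\ z\in K).
\end{equation}

Let $\scrD=z\,\partial/\partial v_1+\partial/\partial v_2$. For fixed $z$ we may use $\zeta$ as a complex coordinate on $\R^2$, and then $\scrD=2iy\,\partial/\partial\bar\zeta$. We claim that
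\begin{equation}\label{e:claim}
\scrD^j\Theta(v,z_0)\ll R^{C-5j/4}\qquad(z_0\in K),
\end{equation}
with $C$ independent of $j$. The point is that each application of $\scrD$ saves more than a factor $R$.

Put $\lambda=4j/5-A-1$ and
\[
U(z)=y^{(\kappa-j)/2}\,|v|_z^\lambda\,|\scrD^j\Theta(v,z)|.
\]
We first show that $U\ll1$ on the hyperbolic circle with centre $z_0$ and radius $r=\frac12\log R$. On that circle $\|z\|\ll R^{1/2}$, so $R^{3/4}\ll|v|_z\ll R^{5/4}$.

If $Y(z)>M\log R$, then \eqref{e:H} gives $U(z)\ll R^{O_j(1)-M}$. This is bounded when $M$ is large.

Otherwise choose $\gamma\in\Gamma$ such that $z'=\gamma z$ satisfies $\|z'\|\ll Y(z)\le M\log R$. Put $v'=\gamma v$ and $y'=\Im z'$. By \eqref{e:norms},
\[
\|\gamma\|\le(\|z\|\,\|z'\|)^{1/2}\le R^{1/4+o(1)},\qquad|v'|=|v|_zR^{o(1)}\ge R^{3/4-o(1)}.
\]
Differentiating in $v$, with $z$ and $\gamma$ fixed, define
\[
\beta_u=\scrD^j\big(p_{\gamma^{-1}u}(v)-p'_u(\gamma v)\big).
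\]
Before differentiation, both sets of weights send a polynomial $P$ of degree less than $m$ to $P(\gamma v)$. Also $\|\gamma\|R^{1/10}\le|v'|^{4/5}$. Thus $\beta$ is a stencil of order $m$ at $v'$, and $\|\beta\|\ll R^{O_j(1)}$. Equivariance and the chain rule give
\[
\sum_u\beta_uH_u(z')=\nu(\gamma)J(\gamma,z)^\kappa\,\scrD^j\Theta(v,z)-J(\gamma,z)^j\,(\scrD^j\Theta')(v',z').
\]
Proposition~\ref{prop:smooth}, applied with a constant multiple of $M$, bounds the left side. Since $y'=y/|J(\gamma,z)|^2$, we obtain
\[
U(z)\ll y'^{(\kappa-j)/2}\,|v|_z^\lambda\,|(\scrD^j\Theta')(v',z')|+R^{O_j(1)-B/2}.
\]
By Lemma~\ref{lem:interp}(c) and \eqref{e:H}, we have $(\scrD^j\Theta')(v',z')\ll|v'|^{A-4j/5}R^{o(1)}$. The first term is therefore $\ll|v|_z^{-1}R^{o(1)}$. So $U(z)\ll1$ when $B$ is large.

Now let $b=(\lambda+j-\kappa)/2$, which is positive for large $j$. The function
\[
\log(y^bU)=\lambda\log|\zeta|+\log|\scrD^j\Theta|
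\]
is subharmonic in $z$, since $\zeta$ is holomorphic without zeros and $\scrD^j\Theta$ is holomorphic. The mean of $\log y$ over the circle is $\log\Im z_0-2\log\cosh(r/2)=-r+O(1)$. The mean value inequality gives $U(z_0)\ll e^{-br}=R^{-b/2}$. Hence $\scrD^j\Theta(v,z_0)\ll R^{-\lambda-b/2}$. This proves \eqref{e:claim}, because
\[
\lambda+\frac b2=\frac{5j}4-\frac{5(A+1)+\kappa}4.
\]

Given a non-integer $E>0$, take $j\ge4(E+C)$ and $B\ge E$, and apply Lemma~\ref{lem:dbar} to $\Theta(\cdot,z)$ for $z\in K$. Substitute $\bar\zeta=\zeta+2iyv_2$, collect terms of equal degree, use \eqref{e:ThetaH}, and divide by $\Delta^n$. This gives \eqref{e:Phisigma} and \eqref{e:exp}, with $l<j$ and with coefficients bounded on $K$.

By \eqref{e:unique}, the $\Phi_\sigma$ do not depend on $E$ or $K$, vanish for $\sigma>A$, and are equivariant. If $v_R\in V_1$ and $v_R/R\to x$, then $\Phi_\sigma(x,\cdot)$ is the locally bounded limit of
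\[
R^{-\sigma}\Big(F_{v_R}-\sum_{\sigma'>\sigma}\Phi_{\sigma'}(v_R,\cdot)\Big).
\]
By descending induction on $\sigma$, it is holomorphic. The numbers $x_2/\zeta(x,z)$ are distinct for non-proportional vectors $x$. Inverting a Vandermonde matrix therefore shows that each $c_{\sigma,l}$ is holomorphic.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{s:end}

Let $\Psi_\sigma(w,z)=\sum_ld_{\sigma,l}(z)\zeta(w,z)^{\sigma-l}w_2^l$ be the terms in the expansion of $G$.

\emph{Step 1: the terms of the expansions.} Insert both expansions into \eqref{e:lattice}. The expression $\ell_{v,w}(\Phi_\sigma(v,\cdot)-\Psi_\sigma(w,\cdot))$ is homogeneous of degree $\sigma-k$ in $(v,w)$, and its absolute value is continuous. Approximating a real pair by rescaled points of $V_1\times V_2$, we find by descending induction on $\sigma$ that
\[
\ell_{v,w}\big(\Phi_\sigma(v,\cdot)-\Psi_\sigma(w,\cdot)\big)=0
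\]
for all real $v,w$ with $\det(v,w)>0$. Take $v=e_1$ and $w=(x/r,1/r)$, where $x\in\R$ and $r>0$. Then
\[
\int\Big(c_{\sigma,0}(x+itr)-\sum_ld_{\sigma,l}(x+itr)(-it)^{\sigma-l}r^{-l}\Big)d\mu(t)=0.
\]
By equivariance under $\sm1&1\\0&1\esm$, the functions $c_{\sigma,0}$ and $d_{\sigma,l}$ have period $1$. Fix $n\in\Z$, and let $a$ and $b_0,\dots,b_p$ be their $n$-th Fourier coefficients. Then
\begin{equation}\label{e:mode}
\int\Big(a-\sum_{l=0}^pb_l(-it)^{\sigma-l}r^{-l}\Big)e^{-2\pi ntr}\,d\mu(t)=0\qquad(r>0).
\end{equation}
Put $m_\sigma=\int(-it)^\sigma d\mu(t)$. This is non-zero because $\mu$ is positive. We claim that
\begin{equation}\label{e:ab}
b_l=0\quad(l\ge1),\qquad a=m_\sigma b_0.
\end{equation}

If $n=0$, or if $\mu$ is a point mass, the exponential can be taken out of the integral. The claim then follows by comparing powers of $r$.

In the remaining case, multiply \eqref{e:mode} by $(2\pi nr)^p$ and invert the Laplace transform. As distributions on $\R_+$, we obtain
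\[
\frac{d^p}{dt^p}\Big(\big(a-b_0(-it)^\sigma\big)\mu\Big)-\sum_{l=1}^p(2\pi n)^lb_l\frac{d^{p-l}}{dt^{p-l}}\Big((-it)^{\sigma-l}\mu\Big)=0.
\]
Suppose that $a-b_0(-it)^\sigma$ is not identically zero, or that $b_l\ne0$ for some $l\ge1$. Then this is a non-trivial linear differential equation for $\mu$. Its leading coefficient is either $a-b_0(-it)^\sigma$ or a non-zero multiple of a power of $t$, so it has at most one positive zero. Away from that zero, $\mu$ is a classical solution. It vanishes near $0$ and near $\infty$, so by uniqueness it is supported at one point at most. This has been excluded. Hence $b_l=0$ for $l\ge1$, and $a=b_0(-it)^\sigma$ identically. This proves \eqref{e:ab}. It also shows that $a=b_0=0$ in this case if $\sigma\ne0$.

Put $f_\sigma=c_{\sigma,0}$. By \eqref{e:ab} we have $\Psi_\sigma=m_\sigma^{-1}\zeta^\sigma f_\sigma$. Since $\zeta(\gamma w,\gamma z)=\zeta(w,z)/J(\gamma,z)$, the equivariance of $\Psi_\sigma$ says that $f_\sigma$ is invariant under $|_{k+\sigma}\Gamma$. In particular $f_\sigma=0$ for odd $\sigma$. For $v=\gamma e_1$ we get $\Phi_\sigma(v,\cdot)=f_\sigma|_k\gamma^{-1}=\zeta^\sigma f_\sigma$. The expansions are therefore
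\begin{equation}\label{e:final}
F_v\sim\sum_\sigma\zeta(v,z)^\sigma f_\sigma,\qquad G_w\sim\sum_\sigma m_\sigma^{-1}\zeta(w,z)^\sigma f_\sigma.
\end{equation}
If $\mu$ is not a point mass, then $f_\sigma$ is constant for every $\sigma\ne0$.

\emph{Step 2: behaviour at the cusps.} Fix $n$ such that $\Delta^nf\ll1+y^{-A_1}$ for some $A_1$, and put $\kappa=k+12n$. We show by descending induction that $\Delta^nf_\sigma$ is holomorphic at every cusp.

Assume this for all $\sigma'>\sigma$, and let $f^\flat=f-\sum_{\sigma'>\sigma}f_{\sigma'}$. Then $\Delta^nf^\flat\ll1+y^{-A_2}$ for some $A_2$. We have $J(\gamma,z)=\zeta(\gamma^{-1}e_1,z)$, so \eqref{e:final} shows that
\begin{equation}\label{e:limit}
f^\flat|_{k+\sigma}\gamma\to f_\sigma\quad\text{locally uniformly as }|\gamma^{-1}e_1|\to\infty,\ \gamma\in\Gamma.
\end{equation}
Every cusp is equivalent to $\alpha\infty$ for some $\alpha\in\SL_2(\Z)$ with $\alpha\infty\ne\infty$. Put
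\[
h(z)=J(\alpha,z)^{-\kappa-\sigma}(\Delta^nf^\flat)(\alpha z),\qquad h_\sigma(z)=J(\alpha,z)^{-\kappa-\sigma}(\Delta^nf_\sigma)(\alpha z).
\]
Apply \eqref{e:limit} with $\gamma=\alpha\sm1&lN\\0&1\esm\alpha^{-1}$. This gives $|h(z+lN)|\to|h_\sigma(z)|$, locally uniformly, as $l\to\pm\infty$. Hence $h$ is bounded on the line $y=1$. It has polynomial growth in the half-plane $y\ge1$, so it is bounded there by the Phragm\'en--Lindel\"of theorem. Passing to the limit, $h_\sigma$ is also bounded there. This completes the induction.

Thus $f_\sigma\in M^!_{k+\sigma}$. Moreover $f_\sigma=0$ when $\kappa+\sigma<0$, so only finitely many $f_\sigma$ are non-zero.

\emph{Step 3: the remainders vanish.} Put
\[
f^\natural=f-\sum_\sigma f_\sigma,\qquad g^\natural=g-\sum_\sigma\Big(\int(\sqrt Nt)^\sigma d\mu(t)\Big)^{-1}f_\sigma|_{k+\sigma}W_N.
\]
Both lie in $\scrG$. The operator $|_kW_N$ sends the $\sigma$-th term of the second sum to $m_\sigma^{-1}(-z)^\sigma f_\sigma=\Psi_\sigma(e_2,\cdot)$. By \eqref{e:final}, the families attached to $f^\natural$ and $g^\natural$ are therefore $O(|v|^{-E})$ and $O(|w|^{-E})$ on compact sets, for every $E$.

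The set $\{Y\le4N\}$ is compact modulo $\Gamma$. The identities used to prove \eqref{e:growth} now show that, for every $E$,
\[
f^\natural(z),\ g^\natural(z)\ll_Ey^E\qquad(y\le1,\ Y(z)\le4).
\]
If $y\le1$ and $Y(x+iy)>4$, then $|cx-a|<\sqrt y/2$ for some integers $a$ and $c$ with $1\le c<1/(2\sqrt y)$. The set of such $x$ has measure at most $1/2$ in $\R/\Z$.

Let $h$ be $\Delta^nf^\natural$ or $\Delta^ng^\natural$, where $n$ is increased if necessary so that $h\ll1+y^{-A_3}$ for some $A_3>0$. Then, for every $E>0$,
\[
\int_0^1\log|h(x+iy)|\,dx\le\Big(A_3-\frac E2\Big)\log\frac1y+O_E(1)\qquad(y\le1).
\]
If $h\ne0$, Jensen's formula shows that the left side is bounded below as $y\to0$. Hence $f^\natural=g^\natural=0$.

This gives the formulas in (ii). The converse assertion follows from \eqref{e:additive}, applied to $f_\sigma$ in weight $k+\sigma$. In case (i), the $f_\sigma$ with $\sigma\ne0$ are constant. A non-zero constant lies in $M^!_{k+\sigma}$ only if $k+\sigma=0$ and $\psi$ is principal. Since $\sigma$ is even, this proves (i). \qed

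\subsection{Examples showing the role of the hypotheses}\label{s:examples}

\begin{proposition}\label{prop:sharp}
Suppose that $\mu$ has finite support. Then Theorem~\ref{thm:main} becomes false if membership of $\scrG$ is replaced by the condition that the coefficients are $O(e^{C\sqrt n})$ for some $C$.
\end{proposition}

\begin{proof}
Let $t_1,\dots,t_r$ be the points of the support. Take $g=0$ and
\[
f(z)=\prod_{j=1}^r\prod_{D\ge1}\big(1-e^{2\pi t_j}q^D\big).
\]
Then $\log|f(z)|\le C_1/y$ for some $C_1$, so Cauchy's estimate gives the required bound for the coefficients. The function $f$ vanishes at every point $(u+it_j)/D$. Hence both sides of \eqref{e:FE} are zero. Since $g=0$, the conclusion of the theorem would force $f$ to be constant, which it is not.
\end{proof}

\begin{remark}
The positivity of the test function cannot simply be dropped either. The quasimodular Eisenstein series $E_2$ satisfies
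\[
E_2\Big(\frac{u+it}{D}\Big)=-t^{-2}E_2\Big(\frac{u'+i/t}{D}\Big)+\frac{6D}{\pi t}.
\]
It therefore satisfies \eqref{e:level1} with $k=2$ whenever $\int_0^\infty\ph(t)\,dt/t=0$.
\end{remark}

\subsection{Summation formulas characterise harmonic lifts}\label{s:SF}

Let $\vartheta\in S_{2-k}(N,\bar\psi)$, and put $\vartheta_1=\vartheta|_{2-k}W_N$. For $f,g\in\scrG$ and a character $\chi$ modulo $D$, with $(D,N)=1$, consider the summation formula
\begin{equation}\label{e:SF}
L_{f_\chi}(\mu)-\varepsilon(\chi)L_{g_{\chi^*}}(\check\mu)=-L_{(\vartheta^*)_\chi}(\mu)-\varepsilon(\chi)L_{(\vartheta_1^*)_{\chi^*}}(\check\mu).
\end{equation}
By \eqref{e:star}, the right side is an explicit series in the Fourier coefficients of $\vartheta$ and $\vartheta_1$.

\begin{theorem}\label{thm:SF}
Let $\mu$ be a probability measure with compact support in $\R_+$ which is not a point mass.
\begin{enumerate}
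\item[(i)] If $F\in H_k$ has shadow $\vartheta$, then the holomorphic parts of $F$ and $F|_kW_N$ satisfy \eqref{e:SF} for all $D$ and $\chi$.
\item[(ii)] Suppose that $f,g\in\scrG$ satisfy \eqref{e:SF} for all $D$ and $\chi$. Then there is an $F\in H_k$ with shadow $\vartheta$ such that $f$ and $g$ differ by constants from the holomorphic parts of $F$ and $F|_kW_N$. The constants vanish unless $k\in2\Z$ and $\psi$ is principal.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $F=f_1+\vartheta^*$ and $F|_kW_N=g_1-\vartheta_1^*$, where $f_1$ and $g_1$ are the holomorphic parts. Lemma~\ref{lem:lattice} does not require holomorphy, so the pair $(F,F|_kW_N)$ satisfies \eqref{e:FE}. Rearranging gives (i).

For (ii), choose any $F_1\in H_k$ with shadow $\vartheta$, using the theorem of Bruinier and Funke. Let $f_1,g_1\in\scrG$ be the holomorphic parts of $F_1$ and $F_1|_kW_N$. By (i), the pair $(f-f_1,g-g_1)$ satisfies \eqref{e:FE}. Theorem~\ref{thm:main}(i) gives $f-f_1=f_0+c$ and $g-g_1=f_0|_kW_N+c'$, with $f_0\in M^!_k$. Then $F=F_1+f_0$ has the required properties.
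\end{proof}

Theorem~\ref{thm:SF1} is the case $N=1$, $g=i^kf$.

\end{document}
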